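# A short proof of Kunkel's normalization theorem for quaternionic contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunkel's theorem says that a quaternionic contact form can be rescaled so that the symmetrized covariant derivatives of a curvature–torsion tensor $Q$ vanish at a point, and that the rescaling is formally unique once its 1-jet is fixed. We prove this to all orders from one Lie bracket computation and one positivity identity, without normal coordinates. The computation also shows that the published formula for the vertical block of $Q$ needs a correction in order to obey the transformation law for which it was designed. For the formula as printed, the theorem holds through order 19 and is false at order 20.

## 1. Setting and results

### Standard facts

Let $M^{4n+3}$ be a quaternionic contact (qc) manifold with pseudohermitian structure $\eta=(\eta^1,\eta^2,\eta^3)$. Thus $H=\ker\eta$ carries a metric $g$ and almost complex structures $I_i$ with
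$$I_iI_j=-\delta_{ij}+\varepsilon_{ijk}I_k,\qquad d\eta^i|_H=2g(I_i\,\cdot,\cdot).$$
Let $R_i$ be the Reeb fields and $V$ their span. For $n=1$ we assume, as usual, that the Reeb fields exist.

We use any local frame $(\xi_a)=(\xi_\alpha,R_i)$ in which the $\xi_\alpha$ are orthonormal in $H$ and the $I_i$ have their standard constant matrices. Greek indices are horizontal, $i,j,k,l,s$ are vertical, and repeated indices are summed. Put $o(\alpha)=1$ and $o(i)=2$, and extend $o$ additively to strings of indices.

We quote two facts from qc geometry. Both are also taken as known in [K].

**(F1) The Biquard connection** [B, D]. This connection $\nabla$ preserves $H$, $V$, $g$, the span of the $I_i$, and the identification $R_i\mapsto I_i$. Its torsion satisfies
$$T(X,Y)=-[X,Y]_V=2g(I_iX,Y)R_i\qquad(X,Y\in H),$$
and $T(R_i,\cdot)|_H$ is an endomorphism of $H$ orthogonal to $\mathfrak k=\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$.

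Let $\mathcal R$ be the curvature of $\nabla$. Its horizontal Ricci tensor decomposes as $(2n+2)\tau+(4n+10)\mu+\frac S{4n}g$. Here $\tau,\mu$ are symmetric and trace-free, $\mu$ is invariant under each $I_i$, and $\sum_i\tau(I_i\cdot,I_i\cdot)=-\tau$. Put
$$L=\tfrac12\tau+\mu+\frac{S}{32n(n+2)}\,g.$$
For a function $u$, let $U$ be its horizontal gradient, $u_{(ab)}$ its symmetrized covariant Hessian, and $\Delta u=u_{(\alpha\alpha)}$.

**(F2) Rescaling** [IMV, §5; see also IMV2, §2.3]. The structure $\tilde\eta=e^{2u}\eta$ has the same $I_i$, metric $\tilde g=e^{2u}g$, and Reeb fields $\tilde R_i=e^{-2u}(R_i-I_iU)$. As tensors on $H$, up to terms quadratic in $U$,
$$\tilde L_{\alpha\beta}=L_{\alpha\beta}-u_{(\alpha\beta)},\qquad \tilde S\tilde g=Sg-8(n+2)(\Delta u)g .$$

### The tensor $Q$

Following [K, §3.2.2], put
$$W_i=\varepsilon_{ijk}T(R_j,R_k)_H,\qquad B_{ij}=\varepsilon_{ikl}\operatorname{tr}_H\big(I_j\,\mathcal R(R_k,R_l)\big).$$
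Let $A$ act on triples of horizontal vectors by $(Aw)_i=2\varepsilon_{ijk}I_kw_j$. The quaternion relations give $A^2+2A=8$, so $A$ is invertible. Define a symmetric tensor $Q$ by
$$Q_{\alpha\beta}=L_{\alpha\beta}+\frac{S}{8(n+2)}\delta_{\alpha\beta},\qquad Q_{\alpha i}=-g\big(\xi_\alpha,(A^{-1}W)_i\big),$$
$$Q_{ij}=-\frac1{8n}\Big(B_{(ij)}-\tfrac12B_{kk}\delta_{ij}\Big).$$

The first two blocks are Kunkel's. He chooses the third so that its leading change under rescaling is $-u_{(ij)}$, and his proof relies on that law. Because of an algebraic slip, located in §4, he prints $-\frac1{16n}B_{(ij)}$. The block above is the unique linear combination of $B_{(ij)}$ and $B_{kk}\delta_{ij}$ that obeys his law. We write $Q^K$ for the tensor as printed, and treat both.

### Weights

Fix $q\in M$. Take any coordinates $y=(x^\alpha,t^i)$ centred at $q$ with $dt^i|_{H_q}=0$. Give $x^\alpha$ *weight* 1 and $t^i$ *weight* 2. The word *degree* always means ordinary degree.

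Let $\mathcal O_m$ be the ideal of smooth germs at $q$ whose Taylor series contain only monomials of weight at least $m$. For $m\le0$ this is all germs. These ideals do not depend on the coordinates, because any other such coordinates satisfy $x'\in\mathcal O_1$ and $t'\in\mathcal O_2$. The $\partial_t$-coefficients of a horizontal vector field vanish at $q$, so
$$\xi_a\mathcal O_m\subset\mathcal O_{m-o(a)}.\tag{1}$$

### The theorems

A comma denotes covariant differentiation, and parentheses denote symmetrization over all indices.

**Theorem A.** *Let $2\le N\le\infty$, and prescribe any 1-jet of a function at $q$. There is $u\in C^\infty(M)$ with this 1-jet such that the structure $e^{2u}\eta$ satisfies*
$$Q_{(ab,C)}(q)=0\quad\text{whenever } o(abC)\le N.\tag{$*$}$$
*The Taylor series of $u$ is unique through weight $N$. For $N=\infty$, the whole series is unique.*

For finite $N$ no stronger uniqueness is possible, since Lemma 1 shows that terms of higher weight do not affect $(*)$. This is also the uniqueness asserted in [K, Lemma 3.15].

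Call a weight $m$ *resonant* if $m=d(d+1)$ with $d\ge4$ and $d\equiv0,1\pmod 4$. The resonant weights are $20,30,72,90,\dots$

**Theorem B.** *Replace $Q$ by $Q^K$ in $(*)$.*

1. *For $N\le4$ the condition is unchanged.*
2. *For $N\le19$ Theorem A holds as stated.*
3. *For every $N\le\infty$ and every 1-jet, one can achieve all of $(*)$, except possibly for purely vertical strings of resonant weight.*
4. *For $N=20$ uniqueness fails, even on the quaternionic Heisenberg group.*

So the printed statement cannot be proved for all $N$ without a correction. I do not decide whether its existence clause alone holds for the components excepted in part 3.

### Previous work and what is new

The Riemannian prototype of this normalization is due to Graham; see Lee and Parker [LP]. The CR version is due to Jerison and Lee [JL], and Hirachi's pseudo-Einstein variant [H] builds on their coordinates. The normal Weyl structures of Čap and Slovák [CS] satisfy a related condition, but they concern a different tensor and need not come from a rescaling.

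The qc statement is the Main Theorem (Theorem 3.16) of Kunkel [K]. Ivanov and Petkov [IP] quote it in their solution of the non-spherical qc Yamabe problem. The curvature vanishing statements they take from [K] assume only $N=4$, so the correction does not change their hypothesis.

Kunkel's is the only proof I know. It constructs a parabolic exponential map from a third-order ODE and expands a radially parallel frame. It then compares the coordinates of two structures by a differential inequality, and inverts an operator built from the Heisenberg sub-Laplacian. The proofs of six intermediate results are referred to their CR analogues in [JL].

We keep the induction on weight from these sources, but need none of that machinery. Two observations replace it.

- Given (F2), the remaining changes of the connection and of $Q$ can be read from the Lie brackets of an arbitrary adapted frame.
- Within a fixed weight, the linear problem is triangular with respect to ordinary degree. Its diagonal blocks are the positive Euclidean operators $k(k-1)+|x|^2\Delta_x$. Everything that depends on the choice of coordinates lies off the diagonal.

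Sections 2 and 3 are the complete proof of Theorem A. Section 4 concerns only the printed tensor.

## 2. The change of $Q$

Define a symmetric tensor $Pu$ by
$$(Pu)_{\alpha\beta}=u_{(\alpha\beta)}+(\Delta u)\delta_{\alpha\beta},\qquad (Pu)_{\alpha i}=u_{(\alpha i)},\qquad (Pu)_{ij}=u_{(ij)}.$$
Since $\nabla$ preserves $H$ and $V$, the derivative of any covariant tensor has the form
$$F_{J,c}=\xi_cF_J-\sum(\text{connection coefficient})\,F_{J'},\qquad o(J')=o(J).\tag{2}$$
Hence, by (1),
$$u\in\mathcal O_m\implies (Pu)_{ab,C}\in\mathcal O_{m-o(abC)}.\tag{3}$$

From now on, quantities belonging to $\tilde\eta=e^{2u}\eta$ are computed with its own connection and in its own frame
$$\tilde\xi_\alpha=e^{-u}\xi_\alpha,\qquad \tilde R_i=e^{-2u}(R_i-I_iU).$$

**Lemma 1.** *If $u\in\mathcal O_m$ with $m\ge2$, then*
$$\tilde Q_{ab,C}\equiv Q_{ab,C}-(Pu)_{ab,C}\pmod{\mathcal O_{m+1-o(abC)}}.$$

*Proof.* Write $Df=\tilde f-f$ for the change of a component. Note that $u_{(ab)}\equiv\xi_a\xi_bu$ modulo $\mathcal O_{m-2}$, because the difference is a combination of first derivatives of $u$.

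**Brackets.** Write $[\xi_a,\xi_b]=c_{ab}^e\xi_e$ and $\tilde\xi_a=\xi_a+h_a^b\xi_b$. All $h_a^b$ lie in the ideal $\mathcal O_{m-1}$. Expand $[\tilde\xi_a,\tilde\xi_b]$ and discard the terms containing an undifferentiated $h$. This gives
$$Dc_{ab}^e\equiv\xi_ah_b^e-\xi_bh_a^e\pmod{\mathcal O_{m-1}}.$$
In particular, every $Dc_{ab}^e$ lies in $\mathcal O_{m-3}$.

Let $c_i$ and $E$ be the matrices with entries $(c_i)^\gamma_\beta=c_{i\beta}^\gamma$ and $E^\gamma_\beta=\xi_\beta\xi_\gamma u$, and put $w_j=(R_j\xi_\alpha u)\xi_\alpha$. Substituting the values of $h$, we obtain, modulo $\mathcal O_{m-1}$,
$$Dc_{\alpha\beta}^\gamma\equiv0,\qquad Dc_i\equiv I_iE-(R_iu)\,\mathrm{Id},\qquad Dc_{jk}^\gamma\equiv(I_jw_k-I_kw_j)^\gamma.\tag{4}$$

**Connection.** Let $\Gamma_a\in\mathfrak k$ be the matrix of $\nabla_{\xi_a}$ on $H$. By (F1):

- Koszul's formula expresses the $\Gamma_\alpha$ as fixed linear combinations of the $c_{\alpha\beta}^\gamma$.
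- The matrix $\Gamma_i$ is the orthogonal projection of $c_i$ to $\mathfrak k$, since $\Gamma_i-c_i=T(R_i,\cdot)|_H$ is orthogonal to $\mathfrak k$.
- The connection matrices on $V$ are fixed linear functions of the $\Gamma_a$.

By (4), every connection coefficient therefore changes by an element of $\mathcal O_{m-2}$.

We need one trace more precisely. Skewness of $I_s$ and (F1) give
$$\operatorname{tr}(I_sE)=\tfrac12\,g(I_s\xi_\gamma,\xi_\beta)\,[\xi_\beta,\xi_\gamma]u\equiv4n\,R_su\pmod{\mathcal O_{m-1}}.$$
Since $I_j\in\mathfrak k$, we have $\operatorname{tr}(I_j\Gamma_l)=\operatorname{tr}(I_jc_l)$. Thus
$$D\operatorname{tr}(I_j\Gamma_l)\equiv\operatorname{tr}(I_jI_lE)\equiv-\delta_{jl}\operatorname{tr}E+4n\,\varepsilon_{jls}R_su\pmod{\mathcal O_{m-1}}.\tag{5}$$

**The three blocks of $Q$.** First, (F2) gives $DQ_{\alpha\beta}\equiv-(Pu)_{\alpha\beta}$ modulo $\mathcal O_{m-1}$.

Second, $T(R_j,R_k)_H=-c_{jk}^\gamma\xi_\gamma$, so (4) gives $DW\equiv Aw$ modulo $\mathcal O_{m-1}$. The matrix of $A$ is the same in both frames. Hence $DQ_{\alpha i}\equiv-R_i\xi_\alpha u\equiv-u_{(\alpha i)}$ modulo $\mathcal O_{m-2}$.

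Third, on $H$ we have
$$\mathcal R(R_k,R_l)=R_k\Gamma_l-R_l\Gamma_k+[\Gamma_k,\Gamma_l]-c_{kl}^a\Gamma_a .$$
By the estimates above, its change modulo $\mathcal O_{m-3}$ is $R_k(D\Gamma_l)-R_l(D\Gamma_k)$. Using (5) and $\varepsilon_{ikl}\varepsilon_{jls}=\delta_{is}\delta_{kj}-\delta_{ij}\delta_{ks}$, we find
$$DB_{ij}\equiv2\varepsilon_{ikl}R_k\big(D\operatorname{tr}(I_j\Gamma_l)\big)\equiv-2\varepsilon_{ikj}R_k\operatorname{tr}E+8n\,(R_jR_iu-\delta_{ij}R_kR_ku).$$
The first term on the right is skew in $i,j$. Therefore
$$DB_{(ij)}\equiv8n\big(u_{(ij)}-\delta_{ij}u_{(kk)}\big)\pmod{\mathcal O_{m-3}}.\tag{6}$$
It follows that $DB_{kk}\equiv-16n\,u_{(kk)}$ and $DQ_{ij}\equiv-u_{(ij)}$ modulo $\mathcal O_{m-3}$. This proves the lemma when $C$ is empty.

**Derivatives.** Induct on the length of $C$. Apply formula (2) for $\tilde\nabla$ to the congruences for the strings $J=abC$. By (1), the errors in $\mathcal O_{m+1-o(J)}$ contribute errors in $\mathcal O_{m+1-o(Jc)}$. In the remaining terms, replacing the new frame and connection coefficients by the old ones costs an element of $\mathcal O_{m-2}$. This also lies in $\mathcal O_{m+1-o(Jc)}$, because $o(Jc)\ge3$. ∎

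## 3. Proof of Theorem A

First rescale $\eta$ using any function with the prescribed 1-jet. It then suffices to treat the zero 1-jet. Choose the coordinates so that $\partial_a=\xi_a$ at $q$. Rescalings with zero 1-jet preserve this condition.

For $m\ge2$, let $\mathcal P_m$ be the span of the monomials of weight $m$ and degree at least 2. For a covariant 2-tensor $F$, put
$$\sigma_m(F)=\sum_{o(abC)=m}\frac1{|C|!}\,F_{ab,C}(q)\,y^ay^by^C\ \in\mathcal P_m,$$
where $|C|$ is the length of $C$. The coefficient of each monomial is a positive multiple of the corresponding $F_{(ab,C)}(q)$. So $(*)$ says that $\sigma_m(Q)=0$ for all $m\le N$.

For $u\in\mathcal O_m$, Lemma 1 and (3) give
$$\sigma_\ell(\tilde Q)=\sigma_\ell(Q)\quad(\ell<m),\qquad\sigma_m(\tilde Q)=\sigma_m(Q)-\sigma_m(Pu).\tag{7}$$

**Lemma 2.** *The linear map $\Lambda_m:\mathcal P_m\to\mathcal P_m$, $p\mapsto\sigma_m(Pp)$, is bijective.*

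*Proof.* Let $p\in\mathcal P_m$ be homogeneous of degree $k$, and put $\Delta_x=\sum_\alpha\partial_\alpha^2$. Since $\xi_a=\partial_a$ at $q$,
$$p_{(ab)}=\partial_a\partial_bp+O(|y|^{k-1}),\qquad\Delta p=\Delta_xp+O(|y|^{k-1}).$$
Thus at $q$ the covariant derivatives of $Pp$ with $|C|<k-2$ vanish. Those with $|C|=k-2$ are the partial derivatives of its leading part. Taylor's formula and Euler's identity $y^ay^b\partial_a\partial_bp=k(k-1)p$ now give
$$\Lambda_mp=k(k-1)\,p+|x|^2\Delta_xp+(\text{terms of degree}>k).\tag{8}$$
The restriction $o(abC)=m$ removes nothing from the first two terms, since they have weight $m$. So $\Lambda_m$ is block triangular with respect to degree.

Give polynomials the classical Fischer inner product, in which monomials are orthogonal and $\|y^\nu\|^2=\nu!$. Multiplication by $x^\alpha$ is adjoint to $\partial_\alpha$. For $p\ne0$ and $k\ge2$, therefore,
$$\big\langle k(k-1)p+|x|^2\Delta_xp,\;p\big\rangle=k(k-1)\|p\|^2+\|\Delta_xp\|^2>0.$$
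Hence every diagonal block is invertible. ∎

**Existence.** Suppose the current structure has $\sigma_\ell(Q)=0$ for all $\ell<m$. Apply Lemma 2 to this structure, and rescale using $u_m=\Lambda_m^{-1}\sigma_m(Q)$. By (7), the new structure has $\sigma_\ell(Q)=0$ for all $\ell\le m$. Each $u_m$ has zero 1-jet.

For finite $N$, take $u=u_2+\dots+u_N$. For $N=\infty$, Borel's lemma gives a smooth $u$ with Taylor series $\sum u_m$. It differs from $u_2+\dots+u_m$ by an element of $\mathcal O_{m+1}$, so (7) gives $(*)$ in every weight. A cutoff equal to 1 near $q$ makes $u$ global.

**Uniqueness.** Suppose that $\eta$ and $e^{2v}\eta$ both satisfy $(*)$, where $v$ has zero 1-jet. Suppose the Taylor series of $v$ has a nonzero part $p$ of lowest weight $m\le N$. Then $p\in\mathcal P_m$ and $v-p\in\mathcal O_{m+1}$. By (7) and (3),
$$0=\sigma_m(Pv)=\Lambda_mp,$$
which contradicts Lemma 2. ∎

## 4. The printed tensor: proof of Theorem B

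In place of (6), [K, §3.2.2] asserts that $DB_{(ij)}\equiv16n\,u_{(ij)}$. The slip is the step that replaces
$$2\varepsilon^{kl}{}_i\,I_{l\beta}{}^\gamma I_j{}^{\alpha\beta}u_{k\gamma\alpha}\qquad\text{by}\qquad4I_i{}^{\alpha\gamma}u_{j\gamma\alpha}.$$
To check this, take $i=j=1$ and $u=(t^1)^2$ in the standard coordinates of the Heisenberg group. The first expression involves only $R_2u$ and $R_3u$, so it vanishes. The second equals $16n\,R_1R_1u\neq0$.

**Part 1.** For $N\le3$ the vertical block does not enter $(*)$. For $N=4$ it enters only through its value at $q$. For both tensors, that value vanishes exactly when $B_{(ij)}(q)=0$.

**The diagonal blocks.** Define $P^K$ by replacing the vertical block of $P$ with
$$(P^Ku)_{ij}=\tfrac12\big(u_{(ij)}-\delta_{ij}u_{(kk)}\big).$$
By (6), the proofs of (3), Lemma 1 and (7) apply to the pair $(Q^K,P^K)$.

As in (8), the map $\Lambda^K_mp=\sigma_m(P^Kp)$ is block triangular with respect to degree. Fixing both weight and degree fixes the degree $\kappa$ in $x$ and the degree $r$ in $t$, where $\kappa+2r=m$ and $\kappa+r\ge2$. The corresponding diagonal block is
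$$\kappa(\kappa-1)+2\kappa r+\tfrac12r(r-1)-\tfrac12|t|^2\Delta_t+|x|^2\Delta_x .$$

Decompose the dependence on $t\in\mathbb R^3$ into terms $|t|^{r-d}Y_d(t)$, where $Y_d$ is a homogeneous harmonic polynomial of degree $d$ and $r-d\ge0$ is even. On such terms, $|t|^2\Delta_t$ acts as $r(r+1)-d(d+1)$. The block becomes
$$\kappa(\kappa-1)+(2\kappa-1)r+\tfrac12d(d+1)+|x|^2\Delta_x .$$

If $\kappa\ge1$, this is positive, as in Lemma 2. If $\kappa=0$, it is the scalar $\frac12d(d+1)-r$. Since $r\ge2$ and $r-d$ is even, this scalar vanishes for some $d$ exactly when $m=2r$ is resonant.

**Part 2.** The map $\Lambda_m^K$ is bijective for every nonresonant $m$, in particular for $m\le19$. The existence and uniqueness arguments of §3 then apply unchanged.

**Part 3.** Let $\mathcal P'_m\subset\mathcal P_m$ be spanned by the monomials that contain some $x^\alpha$. These are exactly the monomials of degree greater than $m/2$. So $\Lambda^K_m$ preserves $\mathcal P'_m$, and it is bijective there because all its diagonal blocks have $\kappa\ge1$. Run the existence argument of §3. At each resonant weight, choose $u_m\in\mathcal P'_m$ to cancel the $\mathcal P'_m$-part of $\sigma_m(Q^K)$.

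**Part 4.** The standard structure $\eta$ on the quaternionic Heisenberg group has zero curvature and commuting Reeb fields. Hence $Q^K=0$ identically. Let
$$p=|t|^6\operatorname{Re}\big(t^1+\sqrt{-1}\,t^2\big)^4\in\mathcal P_{20}.$$
Here $\kappa=0$, $r=10$ and $d=4$, so the diagonal block annihilates $p$. Thus $\Lambda_{20}^Kp\in\mathcal P'_{20}$, and there is $p'\in\mathcal P'_{20}$ with $\Lambda^K_{20}(p+p')=0$.

By (7), both $\eta$ and $e^{2(p+p')}\eta$ satisfy $(*)$ for $Q^K$ with $N=20$. Yet $p+p'$ is a nonzero polynomial of weight 20 with zero 1-jet. ∎
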